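\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Interior spikes for the fractional Neumann problem]{The Lin--Ni--Takagi problem for the fractional Laplacian: the optimal number of interior spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\eps^{2s}(-\Delta)^su+u=u^p$ in a bounded Lipschitz domain $\Omega\subset\R^N$, with the nonlocal Neumann condition $\mathcal N_su=0$ in $\Omega^c$. For every $s\in(0,1)$, every subcritical $p$, and every integer $1\le m\le\delta\eps^{-N}$, we construct a positive solution with $m$ interior spikes. The order $\eps^{-N}$ is optimal.

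The spikes almost minimize an explicit energy, given by the kernel that appears when the exterior values of $u$ are eliminated. They become uniformly distributed in $\Omega$ when $1\ll m\ll\eps^{-N}$.

To our knowledge, the existence of even one interior spike was open for this problem.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with positive solutions of
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\eps^{2s}(-\Delta)^su+u&=&u^p&\text{in }\Omega\\
\mathcal N_su&=&0&\text{in }\Omega^c,
\end{array}\right.
\end{equation}
where $N\ge2$, $s\in(0,1)$, $1<p<\frac{N+2s}{N-2s}$, and $\eps>0$ is small. Writing $K(z):=c_{N,s}|z|^{-N-2s}$, the two operators are
\[
(-\Delta)^su(x)=\mathrm{PV}\!\int_{\R^N}(u(x)-u(y))K(x-y)\,dy,\quad
\mathcal N_su(x)=\int_\Omega(u(x)-u(y))K(x-y)\,dy.
\]
This Neumann condition comes from \cite{DRV}.

For $s=1$ and smooth $\Omega$, \eqref{P} is the Lin--Ni--Takagi problem \cite{LNT}, and the following facts are known.

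\smallskip
\noindent$\bullet$ Least energy solutions have one spike, near a boundary point of maximal mean curvature \cite{NT}.

\smallskip
\noindent$\bullet$ For every fixed $m$ there are solutions with $m$ interior spikes, located according to a sphere packing problem \cite{GW}.

\smallskip
\noindent$\bullet$ The number of interior spikes can be any integer up to $c(\eps|\log\eps|)^{-N}$ \cite{LNW}, and in fact up to $c\eps^{-N}$ \cite{AWZ}.

\smallskip
Our purpose is to establish the last two facts for $s<1$, and to find the law that replaces sphere packing.

\subsection{Main results}

For \eqref{P}, a mountain pass solution was found in \cite{Ch}, and its behavior as $\eps\to0$ was studied in \cite{GT}. Related limit problems are treated in \cite{CTW,DDPV,DMV}, and the spectral half-Laplacian in \cite{SV}. The closest construction is \cite{DDDV}, which gives one interior spike for the \emph{Dirichlet} problem. We know of no construction of interior or multiple spikes for \eqref{P}.

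Let $w$ be the radial ground state of $(-\Delta)^sw+w=w^p$ in $\R^N$. For $x,y\in\Omega$, let
\begin{equation}\label{kernel}
k_\Omega(x,y):=\int_{\Omega^c}\frac{K(x-z)K(y-z)}{\int_\Omega K(z-z')\,dz'}\,dz,\qquad K_\Omega(x,y):=K(x-y)+k_\Omega(x,y).
\end{equation}
To any distinct points $x_1,\dots,x_m\in\Omega$ we assign the energy
\[
\E_\Omega(x_1,\dots,x_m):=\sum_{j\ne l}K_\Omega(x_j,x_l)+\sum_jk_\Omega(x_j,x_j).
\]
It blows up when two points collide or when a point approaches $\partial\Omega$, so it attains its minimum $\E_m^*$.

\begin{thm}\label{main}
Let $\Omega\subset\R^N$, $N\ge2$, be any bounded Lipschitz domain. Let $s\in(0,1)$ and $1<p<\frac{N+2s}{N-2s}$. Let $\eps>0$, let $m$ be any integer with
\[
1\le m\le\delta\eps^{-N},
\]
and set $\tau:=\eps m^{1/N}$.

Then \eqref{P} has a positive weak solution $u\in C(\overline\Omega)$ satisfying
\begin{equation}\label{shape}
\Big\|u-\sum_{j=1}^mw\Big(\frac{\cdot-x_j}\eps\Big)\Big\|_{L^\infty(\Omega)}\le C\tau^{N+2s}|\log\tau|.
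\end{equation}
The points $x_j\in\Omega$ are at distance at least $C^{-1}m^{-1/N}$ from each other and from $\partial\Omega$, and
\begin{equation}\label{almost}
\E_\Omega(x_1,\dots,x_m)\le(1+C\tau^s)\,\E_m^*.
\end{equation}
In particular, \eqref{P} has at least $\lfloor\delta\eps^{-N}\rfloor$ positive solutions. The constants $\delta>0$ and $C$ depend only on $N$, $s$, $p$, and $\Omega$.
\end{thm}

The order $\eps^{-N}$ cannot be improved, since $\Omega$ has room for at most $C\eps^{-N}$ spikes of width $\eps$. The location of the spikes is described as follows.

\begin{cor}\label{location}
Consider the solutions of Theorem \ref{main} along a sequence $\eps\to0$.
\begin{itemize}
\item[(i)] If $m$ is fixed, then every limit point of $(x_1,\dots,x_m)$ is a minimizer of $\E_\Omega$.
\item[(ii)] If $m\to\infty$ and $m\eps^N\to0$, then $\frac1m\sum_j\delta_{x_j}$ converges weakly to the uniform probability measure on $\Omega$.
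\end{itemize}
\end{cor}

\begin{rem}
For $m=1$ the spike approaches a minimum point of $k_\Omega(x,x)$, which thus plays the role of a Robin function. It depends on the whole of $\Omega$, whereas for $s=1$ only the distance to the boundary matters. In a ball, $k_\Omega(x,x)$ is radial and strictly subharmonic, so the spike goes to the center.
\end{rem}

\subsection{Ideas of the proof}

We build on the approach of Audrito, Felipe-Navarro, and Ros-Oton \cite{AFR} to boundary regularity. Following Abatangelo \cite{Ab}, they replace the Neumann problem by an equation inside $\Omega$ with kernel $K_\Omega$. They show that this kernel has a logarithmic singularity at $\partial\Omega$, and that the Moser iteration tolerates it.

On functions with compact support in $\Omega$, their operator is $(-\Delta)^s$ minus the integral operator with kernel $k_\Omega$. We therefore truncate the spikes so that their supports are disjoint, and $\E_\Omega$ then appears directly in the energy. The resulting error is unbounded, with a logarithmic singularity along all of $\partial\Omega$. The weak Harnack inequality of \cite{AFR} controls its effect, uniformly in $\eps$ and $m$. No Green function asymptotics or weighted norms are needed.

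The general scheme is a Lyapunov--Schmidt reduction followed by a maximization, as in \cite{GW,LNW}. See \cite{DDW,DDDV} for such reductions in the fractional setting. The idea of estimating the energy one spike at a time is due to Ao, Wei, and Zeng \cite{AWZ}. Moving a crowded point into a hole is a familiar argument for Riesz energies; see \cite{HS}. We do not treat spikes on the boundary.

\subsection{Organization of the paper}

Section \ref{sec2} collects what we need about the kernel, and Section \ref{sec3} contains the uniform $L^\infty$ bound. The reduction is carried out in Section \ref{sec4}. In Section \ref{sec5} we compute the energy of one additional spike, and in Section \ref{sec6} we prove the main results.

\section{The equation inside the domain}\label{sec2}

From now on we work in $D:=\eps^{-1}\Omega$. We write $d(x):=\operatorname{dist}(x,\partial D)$, $D_r(x):=D\cap B_r(x)$, and $\log^-t:=\max\{0,-\log t\}$. Constants depend only on $N$, $s$, $p$, and $\Omega$. We take $\eps$ so small that each $\partial D\cap B_3(x)$ is either empty or a piece of a Lipschitz graph, with a uniform constant.

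\subsection{Weak solutions}

Let $k_D$, $K_D$, and $\E_D$ be defined as above, with $D$ in place of $\Omega$. Note that
\[
k_D(x,y)=\eps^{N+2s}k_\Omega(\eps x,\eps y),\qquad \E_D(\xi)=\eps^{N+2s}\E_\Omega(\eps\xi).
\]
We set
\[
B(u,g):=\frac12\int_D\int_D(u(x)-u(y))(g(x)-g(y))K_D(x,y)\,dx\,dy,
\]
and let $H$ be the Hilbert space of functions in $L^2(D)$ with $B(u,u)<\infty$. Its scalar product is $\langle u,g\rangle:=B(u,g)+\int_Dug$. The operator associated with $B$ is denoted by $L$, so that $(L+1)u=h$ means that $\langle u,g\rangle=\int_Dhg$ for all $g\in H$.

Let $f(t):=t_+^p$, and suppose that $u\in H$ is nonnegative and solves
\begin{equation}\label{eq}
(L+1)u=f(u)\quad\text{in }D.
\end{equation}
Extend it to $z\notin\overline D$ by $u(z):=\int_Du(y)K(z-y)\,dy\big/\int_DK(z-y)\,dy$. Then $u(\cdot/\eps)$ is a weak solution of \eqref{P}; see \cite[Appendix A]{AFR}. Equation \eqref{eq} is the Euler--Lagrange equation of
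\[
I(u):=\frac12\langle u,u\rangle-\int_DF(u),\qquad F(t):=\frac{t_+^{p+1}}{p+1}.
\]

By \eqref{kernel} we have $\int_Dk_D(x,y)\,dy=\int_{D^c}K(x-z)\,dz$. Consequently,
\begin{equation}\label{identity}
Lg=(-\Delta)^sg-k_Dg\quad\text{in }D,\qquad\text{for all }g\in C_c^\infty(D),
\end{equation}
where $k_Dg(x):=\int_Dk_D(x,y)g(y)\,dy$.

\subsection{Bounds for the kernel}

Let $d_{x,y}:=\min\{d(x),d(y)\}$. By \cite[Proposition 2.1]{AFR} and scaling,
\begin{equation}\label{AFRkernel}
k_D(x,y)\asymp\frac{1+\log(t/d_{x,y})}{t^{N+2s}},\qquad t:=\max\{d_{x,y},|x-y|\},
\end{equation}
with constants independent of $\eps$. In particular, $k_D(y,y)\asymp d(y)^{-N-2s}$.

Since $\Omega$ is Lipschitz, $|\{d<\lambda r\}\cap D_r(y)|\le C\lambda r^N$ for all $r>0$ and $\lambda\in(0,1)$. Hence, for every $a\ge1$,
\begin{equation}\label{logint}
\int_{D_r(y)}\big(1+\log^-(d/r)\big)^a\le C_ar^N.
\end{equation}
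Using \eqref{AFRkernel} and \eqref{logint} on dyadic shells around $x$, we find
\begin{equation}\label{cutoff}
\int_D\min\{1,|x-y|^2\}K_D(x,y)\,dy\le C\big(1+\log^-d(x)\big).
\end{equation}

Given $\rho\ge2$, we will measure errors with the functions
\[
\Theta(z):=\rho^{-N-2s}\Big(1+\frac{|z|}\rho\Big)^{-N-s},\qquad
\Theta_y(x):=\Big(1+\log^-\frac{d(x)}\rho\Big)\Theta(x-y).
\]
Covering $D$ by balls of radius $\rho$ and using \eqref{logint}, we get
\begin{equation}\label{norms}
\|\Theta_y\|_{L^1(D)}\le C\rho^{-2s},\qquad\|\Theta_y\|_{L^2(D)}^2\le C\rho^{-N-4s}.
\end{equation}
Moreover, if the points $\xi_j$ are at mutual distance at least $\rho$, then for all $x$ and all $t\ge0$,
\begin{equation}\label{sum}
\sum_{|x-\xi_j|\ge t}\Theta(x-\xi_j)\le C\rho^{-N-2s}(1+t/\rho)^{-s}.
\end{equation}

\begin{lem}\label{klem}
Let $y\in D$ with $d(y)\ge\rho$. Then $k_D(x,y)\le C\Theta_y(x)$ for all $x\in D$. Furthermore, if $g$ is supported in $B_{\rho/4}(y)$, then $|k_Dg|\le C\|g\|_{L^1}\Theta_y$.
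\end{lem}

\begin{proof}
Let $t$ be as in \eqref{AFRkernel}. Since $\rho\le d(y)\le d_{x,y}+|x-y|\le2t$, we have $3t\ge\rho+|x-y|$. Also,
\[
\log(t/d_{x,y})\le\log(2t/\rho)+\log^-(d(x)/\rho).
\]
The first claim follows from \eqref{AFRkernel}, because $1+\log(2t/\rho)\le C(t/\rho)^s$.

For the second one, note that
\begin{equation}\label{ratio}
\frac{K(z-y')}{K(z-y)}=1+O\Big(\frac{|y'-y|}\rho\Big)\qquad\text{if }|y'-y|\le\frac\rho2,\ |z-y|\ge\rho.
\end{equation}
By \eqref{kernel}, this gives $k_D(x,y')\le Ck_D(x,y)$ for $y'\in B_{\rho/4}(y)$.
\end{proof}

\section{$L^\infty$ bounds independent of the scale}\label{sec3}

Fix $q\ge2$ with $q>\frac N{2s}$, and let
\[
\|h\|_*:=\sup_{x\in D}\|h\|_{L^q(D_3(x))}.
\]
For $h\in L^q(D)$, let $Gh\in H$ be the solution of $(L+1)\phi=h$. Testing with $\phi_-$ shows that $G$ preserves positivity. In this section we prove the following estimate, in which neither side grows with the size of $D$.

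\begin{prop}\label{green}
There is $\alpha>0$ such that $\|Gh\|_{C^\alpha(\overline D)}\le C\|h\|_*$ for all $h\in L^q(D)$.
\end{prop}

We use three results of \cite{AFR}. Their constants depend only on $N$, $s$, $q$, the local Lipschitz constant of $\partial D$, and the constants in \eqref{AFRkernel}. For balls away from the boundary, (b) and (c) are the interior estimates of \cite{Ka}.
\begin{itemize}
\item[(a)] For each fixed $D$, the function $Gh$ is bounded \cite[Proposition 3.2]{AFR}.
\item[(b)] If $\phi$ is bounded and $L\phi=h$, then $\|\phi\|_{C^\alpha(\overline D)}\le C(\|\phi\|_{L^\infty(D)}+\|h\|_*)$ \cite[Theorem 4.1]{AFR}.
\item[(c)] Let $x_0\in D$. If $g\ge0$ and $Lg\ge-h$ in $D$, and $g\ge1$ on at least half of $D_2(x_0)$, then
\[
\inf_{D_{1/4}(x_0)}g+C\|h\|_{L^q(D_2(x_0))}\ge\kappa
\]
for some $\kappa>0$ \cite[Theorem 4.7]{AFR}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{green}]
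By (b) it is enough to bound $\|Gh\|_{L^\infty}$, and we may assume $h\ge0$. Let $\phi:=Gh\ge0$ and $M:=\sup_D\phi$, which is finite by (a). Assume $M>0$, and choose $x_0\in D$ with $\sup_{D_{1/4}(x_0)}\phi=M$.

\emph{Step 1.} We show that $\phi$ is close to $M$ only on a small set. Let $\vartheta\in(0,\frac14)$ and
\[
\psi:=\big(\phi-(1-2\vartheta)M\big)_+,\qquad0\le\psi\le2\vartheta M.
\]
Take $\chi\in C_c^\infty(B_3(x_0))$ with $0\le\chi\le1$, $|\nabla\chi|\le2$, and $\chi=1$ in $B_2(x_0)$.

The function $\phi-\psi$ takes its maximal value wherever $\psi>0$, so $B(\phi-\psi,\chi^2\psi)\ge0$. On the other hand, by \eqref{cutoff} and \eqref{logint},
\begin{align*}
B(\psi,\chi^2\psi)&=B(\chi\psi,\chi\psi)-\frac12\int_D\int_D\psi(x)\psi(y)(\chi(x)-\chi(y))^2K_D(x,y)\,dx\,dy\\
&\ge-C\vartheta^2M^2.
\end{align*}
Testing the equation with $\chi^2\psi$, we obtain
\[
\int_D\chi^2\phi\psi\le C\vartheta M\|h\|_*+C\vartheta^2M^2.
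\]
Since $\phi\psi\ge\vartheta M^2/2$ where $\phi>(1-\vartheta)M$, it follows that
\begin{equation}\label{measure}
\big|\{\phi>(1-\vartheta)M\}\cap D_2(x_0)\big|\le C_1\big(\|h\|_*/M+\vartheta\big).
\end{equation}

\emph{Step 2.} As $|D_2(x_0)|\ge c>0$, we can fix $\vartheta$ with $2C_1\vartheta\le\frac12|D_2(x_0)|$. If $\|h\|_*\ge\vartheta M$ there is nothing to prove. Otherwise, by \eqref{measure}, the nonnegative function $g:=(M-\phi)/(\vartheta M)$ satisfies $g\ge1$ on at least half of $D_2(x_0)$. Moreover,
\[
Lg=\frac{\phi-h}{\vartheta M}\ge-\frac h{\vartheta M},\qquad\inf_{D_{1/4}(x_0)}g=0.
\]
Thus (c) gives $\kappa\vartheta M\le C\|h\|_*$.
\end{proof}

\section{Reduction to finite dimensions}\label{sec4}

We recall from \cite{FLS} that $w$ is smooth, positive, and strictly decreasing in $|x|$, with
\[
w+|\nabla w|\le C(1+|x|)^{-N-2s}.
\]
It is also nondegenerate: the kernel of $(-\Delta)^s+1-pw^{p-1}$ in $L^2(\R^N)$ is spanned by $\partial_1w,\dots,\partial_Nw$.

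For $\rho\ge32$ and $m\ge1$, let
\[
\Lambda^m_\rho:=\big\{\xi\in D^m:\ d(\xi_j)\ge\rho,\ |\xi_j-\xi_l|\ge\rho\ \text{ for }j\ne l\big\}.
\]
If this set is nonempty and $\rho$ is large, then $\eps$ is as small as required in Section \ref{sec2}. All the estimates below are uniform in $\eps$, $m$, and $\xi\in\Lambda_\rho^m$.

Fix $\chi\in C_c^\infty(B_{1/4})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/8}$, and set
\[
v:=\chi(\cdot/\rho)\,w,\qquad v_j:=v(\cdot-\xi_j),\qquad U_\xi:=\sum_{j=1}^mv_j.
\]
The functions $v_j$ have disjoint supports, contained in $D$. Fix also a radial function $0\le\zeta\in C_c^\infty(B_1)$, $\zeta\not\equiv0$, and let $Z_i(x):=x_i\zeta(x)$ and $Z_{ji}:=Z_i(\cdot-\xi_j)$. The $Z_{ji}$ are orthogonal in $L^2$, and
\begin{equation}\label{Z}
\int_{\R^N}Z_i\,\partial_{i'}w=-b\,\delta_{ii'}\qquad\text{with }b>0.
\end{equation}
We write $\phi\perp Z$ if $\int_D\phi Z_{ji}=0$ for all $j$ and $i$. Finally, we denote
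\[
\eta:=\rho^{-N-2s}\log\rho.
\]
The section is devoted to the following result.

\begin{prop}\label{reduction}
There are $\rho_0,\delta_1>0$ such that, for $\rho\ge\rho_0$ and $\xi\in\Lambda_\rho^m$, there is a unique $u_\xi=U_\xi+\phi_\xi\in H\cap C(\overline D)$ with $\|\phi_\xi\|_{L^\infty}\le\delta_1$ and
\begin{equation}\label{projected}
(L+1)u_\xi=f(u_\xi)+\sum_{j,i}c_{ji}Z_{ji},\qquad\phi_\xi\perp Z,
\end{equation}
for some numbers $c_{ji}$. It satisfies
\begin{equation}\label{small}
\|\phi_\xi\|_{L^\infty(D)}+\max|c_{ji}|\le C\eta.
\end{equation}

Moreover, $\mathcal M(\xi):=I(u_\xi)$ is continuous in $\Lambda_\rho^m$ and $C^1$ in its interior. At any interior critical point of $\mathcal M$, the function $u_\xi$ solves \eqref{eq}.
\end{prop}

\subsection{The error of a truncated spike}

\begin{lem}\label{error}
The functions $r_j:=(L+1)v_j-f(v_j)$ satisfy $|r_j|\le C\Theta_{\xi_j}$. In particular,
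\[
\|r_j\|_{L^1(D)}\le C\rho^{-2s},\qquad\|r_j\|^2_{L^2(D)}\le C\rho^{-N-4s},\qquad\Big\|\sum_jr_j\Big\|_*\le C\eta.
\]
\end{lem}

\begin{proof}
By \eqref{identity} we have $r_j=e(\cdot-\xi_j)-k_Dv_j$, where $e:=(-\Delta)^sv+v-v^p$. Lemma \ref{klem} bounds $k_Dv_j$, so for the first claim it suffices to check that
\begin{equation}\label{e}
|e(x)|\le C(\rho+|x|)^{-N-2s}.
\end{equation}
Writing $\chi_\rho:=\chi(\cdot/\rho)$, the equation for $w$ gives
\[
e(x)=(\chi_\rho-\chi_\rho^p)w^p(x)+\mathrm{PV}\!\int_{\R^N}(\chi_\rho(x)-\chi_\rho(y))\,w(y)K(x-y)\,dy.
\]
The first term, and the part of the integral with $|x-y|<1$, vanish unless $\frac\rho8-1\le|x|\le\frac\rho4+1$. There they are bounded by $C\sup_{B_1(x)}(w+|\nabla w|)\le C\rho^{-N-2s}$.

Consider the part with $|x-y|\ge1$. If $|x|\ge\rho/16$, it is at most
\[
\int_{|x-y|\ge1}w(y)K(x-y)\,dy\le C|x|^{-N-2s}.
\]
If $|x|<\rho/16$, only points with $|y|\ge\rho/8$ contribute, and it is at most $C\rho^{-N-2s}\int w$. This proves \eqref{e}.

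The bounds in $L^1$ and $L^2$ follow from \eqref{norms}. By \eqref{sum},
\[
\sum_j|r_j|\le C\rho^{-N-2s}(\log\rho+\log^-d),
\]
and the last bound follows from \eqref{logint}.
\end{proof}

\subsection{The linearized problem}

\begin{lem}\label{linear}
There are $\rho_0,\delta_0>0$ with the following property. Let $\rho\ge\rho_0$, $\xi\in\Lambda_\rho^m$, and $\|V-f'(U_\xi)\|_{L^\infty(D)}\le\delta_0$. Then, for every $h\in L^q(D)$, the problem
\begin{equation}\label{lin}
(L+1-V)\phi=h+\sum_{j,i}c_{ji}Z_{ji},\qquad\phi\perp Z,
\end{equation}
has a unique solution $(\phi,c)$ with $\phi\in H\cap C(\overline D)$. It satisfies
\begin{equation}\label{linest}
\|\phi\|_{L^\infty(D)}+\max|c_{ji}|\le C\|h\|_*,\qquad\|\phi\|_H\le C\|h\|_{L^2(D)}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: The first estimate.} If it fails, there is a sequence of problems \eqref{lin}, indexed by $n$, with
\[
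\rho_n\to\infty,\qquad\|V_n-f'(U_{\xi^n})\|_{L^\infty}\to0,\qquad\|h_n\|_*\to0,
\]
and $\|\phi_n\|_{L^\infty}+\max|c^n_{ji}|=1$. We have
\begin{equation}\label{phin}
\phi_n=G\Big(V_n\phi_n+h_n+\sum c^n_{ji}Z_{ji}\Big),
\end{equation}
so the $\phi_n$ are uniformly H\"older continuous by Proposition \ref{green}.

Choose any indices $j_n$, and translate $\xi^n_{j_n}$ to the origin. Along a subsequence, $\phi_n\to\phi$ locally uniformly in $\R^N$, and $c^n_{j_ni}\to c_i$. For any $g\in C_c^\infty(\R^N)$, Lemma \ref{klem} and \eqref{norms} give $\|k_Dg\|_{L^1(D)}\to0$. Testing with $g$ and using \eqref{identity}, we find that $\phi$ is a bounded distributional solution of
\[
(-\Delta)^s\phi+\phi=pw^{p-1}\phi+\sum_ic_iZ_i\quad\text{in }\R^N,\qquad\int\phi Z_i=0.
\]

Thus $\phi$ is the convolution of the right hand side with the kernel of $((-\Delta)^s+1)^{-1}$. This kernel is integrable and is $O(|x|^{-N-2s})$ at infinity \cite[Appendix C]{FLS}. Convolution with it therefore preserves the bound $O((1+|x|)^{-a})$ for $0\le a\le N+2s$. Multiplication by $w^{p-1}$ improves $a$ by a fixed amount, so finitely many iterations give $\phi=O(|x|^{-N-2s})$. In particular, $\phi\in H^{2s}(\R^N)$. Testing with $\partial_iw$ and using \eqref{Z}, we get $c_i=0$. Then $\phi=0$ by nondegeneracy and \eqref{Z}.

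Since the $j_n$ were arbitrary, $\max|c_{ji}^n|\to0$, and $\phi_n\to0$ uniformly on $\bigcup_jB_R(\xi_j^n)$ for each $R$. Outside these balls, $|V_n|\le p\sup_{|x|\ge R}w^{p-1}+o(1)$. Hence $\|V_n\phi_n\|_{L^\infty}\to0$. Now \eqref{phin} and Proposition \ref{green} give $\|\phi_n\|_{L^\infty}\to0$, a contradiction.

\emph{Step 2: Existence.} The map
\[
(\phi,c)\mapsto\Big(\phi-G\big(V\phi+\textstyle\sum c_{ji}Z_{ji}\big),\ \big(\int_D\phi Z_{ji}\big)_{j,i}\Big)
\]
is a compact perturbation of the identity on $C(\overline D)\times\R^{mN}$. It is injective by Step 1, and hence invertible.

\emph{Step 3: The second estimate.} Write $\phi=Th$. Testing the equation for $Th$ with $T\tilde h$, and conversely, we see that $\int_D\tilde h\,Th=\int_Dh\,T\tilde h$. By Step 1, $T$ is bounded on $L^\infty(D)$. It is then bounded on $L^1(D)$ by duality, and on $L^2(D)$ by the Riesz--Thorin theorem, always with a uniform constant. Finally,
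\[
\|\phi\|_H^2=\int_D(V\phi^2+h\phi)\le C\|h\|_{L^2(D)}^2.\qedhere
\]
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $T$ be the solution operator of Lemma \ref{linear} for $V=f'(U_\xi)$. Since the $v_j$ have disjoint supports, \eqref{projected} is equivalent to
\[
\phi=T\Big(f(U_\xi+\phi)-f(U_\xi)-f'(U_\xi)\phi-\sum_jr_j\Big).
\]
The function $f'$ is uniformly continuous on bounded sets. Thus, for $\delta_1$ small, the right hand side is $\frac12$-Lipschitz on the ball $\{\|\phi\|_{L^\infty}\le\delta_1\}$ of $C(\overline D)$. By Lemma \ref{error}, its value at $\phi=0$ has norm at most $C\eta$. For $\rho$ large, the contraction principle gives existence, uniqueness, and \eqref{small}.

Next, write \eqref{projected} as $u=G(f(u)+\sum c_{ji}Z_{ji})$ and $u-U_\xi\perp Z$. This is a $C^1$ equation for $(u,c)\in C(\overline D)\times\R^{mN}$, with parameter $\xi$. Its linearization is invertible, by Lemma \ref{linear} with $V=f'(u_\xi)$. By the implicit function theorem and uniqueness, $(u_\xi,c)$ is locally the restriction of a $C^1$ function of $\xi$. Since $G$ maps $C(\overline D)$ boundedly into $H$, the same holds for $u_\xi$ with values in $H$, and thus for $\mathcal M$.

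Let $\partial$ be the derivative with respect to the $i'$-th coordinate of $\xi_l$. Differentiating the relation $\int_D\phi_\xi Z_{ji}=0$ and using \eqref{Z} and \eqref{small}, we get
\[
\int_DZ_{ji}\,\partial u_\xi=\int_DZ_{ji}\,\partial U_\xi-\int_D\phi_\xi\,\partial Z_{ji}=\delta_{jl}\big(b\,\delta_{ii'}+O(\eta)\big).
\]
Therefore
\[
\partial\mathcal M=\sum_{j,i}c_{ji}\int_DZ_{ji}\,\partial u_\xi=\sum_ic_{li}\big(b\,\delta_{ii'}+O(\eta)\big).
\]
For each $l$, this $N\times N$ system is invertible when $\rho$ is large. Hence all the $c_{li}$ vanish at a critical point.
\end{proof}

\section{The energy of one more spike}\label{sec5}

An expansion of $\mathcal M$ with an error proportional to $m$ cannot detect a single pair of close spikes. We need instead the following estimate, whose error is independent of $m$. We denote
\[
I_0:=\frac12\int_{\R^N}\big(w(-\Delta)^sw+w^2\big)-\int_{\R^N}F(w),\qquad A:=\int_{\R^N}w,
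\]
and we set $\mathcal M=\E_D=0$ for the empty configuration.

\begin{prop}\label{increment}
Let $\rho$ be large, and let $\xi=(\xi',\xi_m)\in\Lambda_\rho^m$. Then
\[
\Big|\mathcal M(\xi)-\mathcal M(\xi')-I_0+\frac{A^2}2\big(\E_D(\xi)-\E_D(\xi')\big)\Big|\le C\rho^{-N-3s}.
\]
\end{prop}

We first estimate the increment of $\E_D$.

\begin{lem}\label{alem}
Let $\xi'\in\Lambda_\rho^{m-1}$ and $y\in D$. Assume that the distance $t$ from $y$ to $\partial D\cup\{\xi_1,\dots,\xi_{m-1}\}$ is at least $\rho$. Then
\[
c\,t^{-N-2s}\le\E_D(\xi',y)-\E_D(\xi')\le C\rho^{-N-2s}(\rho/t)^s.
\]
\end{lem}

\begin{proof}
The difference equals $k_D(y,y)+2\sum_{j<m}K_D(y,\xi_j)$. The lower bound follows from $k_D(y,y)\asymp d(y)^{-N-2s}$ and $K_D\ge K$. Since $y$ and $\xi_j$ are at distance at least $\rho$ from $\partial D$ and from each other, Lemma \ref{klem} gives $K_D(y,\xi_j)\le C\Theta(y-\xi_j)$. The upper bound then follows from \eqref{sum}.
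\end{proof}

\begin{proof}[Proof of Proposition \ref{increment}]
Let $u:=u_{\xi'}=U_{\xi'}+\phi_{\xi'}$, with $u:=0$ if $m=1$. On the support of $v_m$ we have $u=\phi_{\xi'}$, and hence
\begin{equation}\label{usmall}
|u|\le C\eta\quad\text{in }B_{\rho/4}(\xi_m).
\end{equation}
We will use repeatedly that $\eta^2\rho^N=\rho^{-N-4s}\log^2\rho\le C\rho^{-N-3s}$.

\emph{Step 1.} We claim that
\begin{equation}\label{step1}
|I(u_\xi)-I(u+v_m)|\le C\eta^2\rho^N.
\end{equation}
Let $\psi:=u_\xi-u-v_m=\phi_\xi-\phi_{\xi'}$. Subtracting the equations of $u_\xi$, $u$, and $v_m$, we find
\[
(L+1-V)\psi=h+\sum_{j,i}\tilde c_{ji}Z_{ji}
\]
for some numbers $\tilde c_{ji}$, where
\[
V:=\int_0^1f'(u+v_m+t\psi)\,dt,\qquad h:=f(u+v_m)-f(u)-f(v_m)-r_m.
\]
By \eqref{small}, $\|V-f'(U_\xi)\|_{L^\infty}\le\delta_0$ for $\rho$ large. The function $f(u+v_m)-f(u)-f(v_m)$ is supported in $B_{\rho/4}(\xi_m)$, and it is bounded by $C|u|$. Thus, by \eqref{usmall} and Lemma \ref{error},
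\[
\|h\|_{L^2(D)}^2\le C\eta^2\rho^N.
\]

Now, $\psi$ is orthogonal to $Z_{ji}$ for $j<m$, while $|\int_D\psi Z_{mi}|\le C\eta$. Hence there are numbers $|a_i|\le C\eta$ such that $\psi-\sum_ia_iZ_{mi}\perp Z$. By \eqref{identity}, Lemma \ref{klem}, and \eqref{norms}, the functions $(L+1-V)Z_{mi}$ are bounded in $L^2(D)$, and the $Z_{mi}$ are bounded in $H$. Applying the second estimate in \eqref{linest} to $\psi-\sum_ia_iZ_{mi}$, we deduce
\[
\|\psi\|_H^2\le C\eta^2\rho^N.
\]
All the functions involved are uniformly bounded, so Taylor's formula gives
\[
|I(u_\xi-\psi)-I(u_\xi)+I'(u_\xi)\psi|\le C\|\psi\|_H^2.
\]
Finally, $I'(u_\xi)\psi=\sum_ic_{mi}\int_D\psi Z_{mi}=O(\eta^2)$ by \eqref{projected} and \eqref{small}. This proves \eqref{step1}.

\emph{Step 2.} Since $\langle u,v_m\rangle=\int_Du\,(f(v_m)+r_m)$, we have
\[
I(u+v_m)=I(u)+I(v_m)+\int_Dur_m-\int_D\big[F(u+v_m)-F(v_m)-f(v_m)u-F(u)\big].
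\]
The last integrand is supported in $B_{\rho/4}(\xi_m)$ and is bounded by $Cu^2$. Its integral is therefore $O(\eta^2\rho^N)$.

On the support of $v_j$, $j<m$, we have $r_m(x)=-\int_DK_D(x,y)v_m(y)\,dy$. Also, $|\int_D\phi_{\xi'}r_m|\le C\eta\rho^{-2s}$ by Lemma \ref{error}. Consequently,
\[
\int_Dur_m=-\sum_{j<m}\iint K_D(x,y)v_j(x)v_m(y)\,dx\,dy+O(\rho^{-N-3s}).
\]
Next, $w$ is a critical point of the energy in $\R^N$, and $\|w-v\|^2_{H^1(\R^N)}\le C\rho^{-N-4s}$. Hence the energy of $v$ in $\R^N$ is $I_0+O(\rho^{-N-4s})$, and \eqref{identity} yields
\[
I(v_m)=I_0-\frac12\iint k_D(x,y)v_m(x)v_m(y)\,dx\,dy+O(\rho^{-N-4s}).
\]

\emph{Step 3.} It remains to replace the spikes by point masses. The decay of $w$ gives
\[
\int v=A+O(\rho^{-2s}),\qquad\int\frac{|x|}\rho\,v(x)\,dx\le C\rho^{-s}.
\]
Using \eqref{ratio}, both in $K$ and under the integral sign in \eqref{kernel}, we obtain
\begin{align*}
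\iint K_D(x,y)v_j(x)v_m(y)\,dx\,dy&=A^2K_D(\xi_j,\xi_m)\big(1+O(\rho^{-s})\big),\qquad j<m,\\
\iint k_D(x,y)v_m(x)v_m(y)\,dx\,dy&=A^2k_D(\xi_m,\xi_m)\big(1+O(\rho^{-s})\big).
\end{align*}
Together with Steps 1 and 2, this shows that
\[
\mathcal M(\xi)-\mathcal M(\xi')=I_0-\frac{A^2}2\big(\E_D(\xi)-\E_D(\xi')\big)\big(1+O(\rho^{-s})\big)+O(\rho^{-N-3s}).
\]
Since $\E_D(\xi)-\E_D(\xi')\le C\rho^{-N-2s}$ by Lemma \ref{alem}, the result follows.
\end{proof}

\section{Position of the spikes}\label{sec6}

We now choose the points. Fix an open cube of side $a_0$ contained in $\Omega$, and let
\[
\ell:=\frac{a_0}{4\eps m^{1/N}}=\frac{a_0}{4\tau}.
\]
Divide the corresponding cube of $D$ into $\lceil m^{1/N}\rceil^N\ge m$ equal open cubes. Each of them has side at least $2\ell$. Their centers show that $\Lambda^m_\rho$ is nonempty for $\rho\le\ell$.

\begin{lem}\label{hole}
There are $\vartheta\in(0,1)$ and $c_1>0$ such that the following holds. Let $\rho\le\vartheta\ell$ and $\xi=(\xi',\xi_m)\in\Lambda_\rho^m$. Assume that $\xi_m$ is at distance exactly $\rho$ from $\partial D\cup\{\xi_1,\dots,\xi_{m-1}\}$.

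Then there is $y$ such that $(\xi',y)\in\Lambda_\rho^m$ and
\[
\E_D(\xi',y)\le\E_D(\xi)-c_1\rho^{-N-2s}.
\]
\end{lem}

\begin{proof}
One of the small cubes contains none of the points $\xi_1,\dots,\xi_{m-1}$. Its center $y$ is at distance at least $\ell$ from these points and from $\partial D$. Applying Lemma \ref{alem} to $\xi_m$ and to $y$, we get
\[
\E_D(\xi)-\E_D(\xi',y)\ge(c-C\vartheta^s)\rho^{-N-2s},
\]
and we take $\vartheta$ small.
\end{proof}

Lemmas \ref{klem}, \ref{alem}, and \ref{hole} are scale invariant, so they hold for every $\rho>0$. This has the following consequence.

\begin{lem}\label{minimizers}
Every minimizer $\xi^*$ of $\E_D$ among configurations of $m$ points belongs to $\Lambda^m_{\vartheta\ell}$, and $\E_D(\xi^*)\ge c\,m\,\ell^{-N-2s}$.
\end{lem}

\begin{proof}
Let $t_j$ be the distance from $\xi_j^*$ to the union of $\partial D$ and the other points. If $\min_jt_j\le\vartheta\ell$, then Lemma \ref{hole} with $\rho=\min_jt_j$ contradicts minimality.

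The balls $B_{t_j/2}(\xi_j^*)$ are disjoint and contained in $D$, so $\sum_jt_j^N\le C|D|\le Cm\ell^N$. By Jensen's inequality,
\[
\E_D(\xi^*)\ge c\sum_jt_j^{-N-2s}\ge c\,m\,\ell^{-N-2s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho:=\vartheta\ell=\vartheta a_0/(4\tau)$. Since $\tau\le\delta^{1/N}$, we can make $\rho$ as large as we need by taking $\delta$ small. Let $\xi$ maximize $\mathcal M$ over the compact set $\Lambda_\rho^m$.

\emph{Step 1: Existence.} We claim that all the inequalities defining $\Lambda_\rho^m$ are strict at $\xi$. Otherwise, since $\mathcal M$ is symmetric, we may relabel the points so that Lemma \ref{hole} applies. Using Proposition \ref{increment} for $(\xi',y)$ and for $\xi$, and subtracting, we find
\[
\mathcal M(\xi',y)-\mathcal M(\xi)\ge\frac{A^2}2c_1\rho^{-N-2s}-C\rho^{-N-3s}>0
\]
for $\rho$ large. This contradicts the choice of $\xi$.

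Hence $\xi$ is an interior critical point, and $u_\xi$ solves \eqref{eq} by Proposition \ref{reduction}. Moreover, $u_\xi=Gf(u_\xi)\ge0$, and $u_\xi\not\equiv0$ by \eqref{small}. Its extension to $\R^N$ is bounded and nonnegative, and it is a classical solution in $D$ by interior regularity. At a zero in $D$ we would have $(-\Delta)^su_\xi<0$, which is incompatible with the equation. Thus $u:=u_\xi(\cdot/\eps)$ is a positive solution of \eqref{P}.

\emph{Step 2: Estimates.} Let $x_j:=\eps\xi_j$. These points are at distance at least $\eps\rho=\frac14\vartheta a_0m^{-1/N}$ from each other and from $\partial\Omega$. Since $0\le w-v\le C\Theta$, the bound \eqref{shape} follows from \eqref{small} and \eqref{sum}.

Adding the spikes one at a time in Proposition \ref{increment}, we get
\[
\Big|\mathcal M-mI_0+\frac{A^2}2\E_D\Big|\le Cm\rho^{-N-3s}\qquad\text{in }\Lambda_\rho^m.
\]
By Lemma \ref{minimizers} we have $\xi^*\in\Lambda_\rho^m$, so $\mathcal M(\xi)\ge\mathcal M(\xi^*)$. Therefore
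\[
\E_D(\xi)\le\E_D(\xi^*)+Cm\rho^{-N-3s}\le(1+C\rho^{-s})\,\E_D(\xi^*),
\]
which is \eqref{almost} after rescaling.

\emph{Step 3: Multiplicity.} Fix $R$ such that $w<w(0)/4$ outside $B_R$. For $\delta$ small we have $\rho>4R$, and by \eqref{small} the set $\{u_\xi>w(0)/2\}$ contains every $\xi_j$ and is contained in $\bigcup_jB_R(\xi_j)$. Hence $m$ is the largest number of points of this set with mutual distances greater than $2R$. Different values of $m$ thus give different solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{location}]
For fixed $m$, the configurations stay in a compact set on which $\E_\Omega$ is continuous. Thus (i) follows from \eqref{almost}.

For (ii) we use a theorem of Hardin and Saff \cite[Theorems 2.1 and 2.2]{HS}. Let $S\subset\R^N$ be compact with $|S|>0$. Then the minimum of $\sum_{j\ne l}K(y_j-y_l)$ over $m$ points of $S$ equals
\[
(\gamma+o(1))\,|S|^{-1-2s/N}m^{2+2s/N}\qquad\text{as }m\to\infty,
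\]
with $\gamma=\gamma(N,s)>0$. Moreover, configurations in $S$ whose energy has this asymptotic behavior become uniformly distributed in $S$.

If $S\subset\Omega$, then $k_\Omega$ is bounded on $S\times S$, so it contributes only $O(m^2)$ to $\E_\Omega$. Letting $S$ increase to $\Omega$, we deduce
\[
\limsup_{m\to\infty}m^{-2-2s/N}\E_m^*\le\gamma|\Omega|^{-1-2s/N}.
\]
Since $k_\Omega\ge0$ and $\tau\to0$, \eqref{almost} gives
\[
\sum_{j\ne l}K(x_j-x_l)\le(\gamma+o(1))\,|\Omega|^{-1-2s/N}m^{2+2s/N}.
\]
The points $x_j$ are therefore asymptotically optimal for $S=\overline\Omega$, and (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} N. Abatangelo, \emph{A remark on nonlocal Neumann conditions for the fractional Laplacian}, Arch. Math. 114 (2020).

\bibitem{AWZ} W. Ao, J. Wei, J. Zeng, \emph{An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem}, J. Funct. Anal. 265 (2013).

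\bibitem{AFR} A. Audrito, J.-C. Felipe-Navarro, X. Ros-Oton, \emph{The Neumann problem for the fractional Laplacian: regularity up to the boundary}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 24 (2023), 1155--1222. Statements are numbered as in the arXiv version of June 2020.

\bibitem{Ch} G. Chen, \emph{Singularly perturbed Neumann problem for fractional Schr\"odinger equations}, arXiv:1409.4556.

\bibitem{CTW} E. Cinti, M. Talluri, T. Weth, \emph{Existence and non-existence results for a fractional Lane--Emden equation with nonlocal Neumann conditions}, arXiv:2608.11842.

\bibitem{DDDV} J. D\'avila, M. del Pino, S. Dipierro, E. Valdinoci, \emph{Concentration phenomena for the nonlocal Schr\"odinger equation with Dirichlet datum}, Anal. PDE 8 (2015).

\bibitem{DDW} J. D\'avila, M. del Pino, J. Wei, \emph{Concentrating standing waves for the fractional nonlinear Schr\"odinger equation}, J. Differential Equations 256 (2014).

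\bibitem{DDPV} A. DelaTorre, S. Dipierro, A. Pistoia, E. Valdinoci, \emph{A fractional critical problem in the halfspace with Neumann conditions}, arXiv:2608.12890.

\bibitem{DMV} S. Dipierro, M. Medina, E. Valdinoci, \emph{Nondegeneracy and uniqueness of ground states of the Schr\"odinger equation with Neumann conditions in a weakly nonlocal regime}, arXiv:2611.26428.

\bibitem{DRV} S. Dipierro, X. Ros-Oton, E. Valdinoci, \emph{Nonlocal problems with Neumann boundary conditions}, Rev. Mat. Iberoam. 33 (2017).

\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{GT} S. Gandal, J. Tyagi, \emph{Asymptotic behaviour of the least energy solutions of fractional semilinear Neumann problem}, arXiv:2301.03260.

\bibitem{GW} C. Gui, J. Wei, \emph{Multiple interior peak solutions for some singularly perturbed Neumann problems}, J. Differential Equations 158 (1999).

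\bibitem{HS} D. P. Hardin, E. B. Saff, \emph{Minimal Riesz energy point configurations for rectifiable $d$-dimensional manifolds}, Adv. Math. 193 (2005).

\bibitem{Ka} M. Kassmann, \emph{A priori estimates for integro-differential operators with measurable kernels}, Calc. Var. Partial Differential Equations 34 (2009).

\bibitem{LNT} C.-S. Lin, W.-M. Ni, I. Takagi, \emph{Large amplitude stationary solutions to a chemotaxis system}, J. Differential Equations 72 (1988).

\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, \emph{On the number of interior peak solutions for a singularly perturbed Neumann problem}, Comm. Pure Appl. Math. 60 (2007).

\bibitem{NT} W.-M. Ni, I. Takagi, \emph{Locating the peaks of least-energy solutions to a semilinear Neumann problem}, Duke Math. J. 70 (1993).

\bibitem{SV} P. R. Stinga, B. Volzone, \emph{Fractional semilinear Neumann problems arising from a fractional Keller--Segel model}, Calc. Var. Partial Differential Equations 54 (2015).

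\end{thebibliography}

\end{document}
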